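# Existence of Friedrich–Wintgen Bound States in the Continuum: Arbitrary Structures with Any Number of Radiation Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bound state in the continuum (BIC) is a wave that stays localized at a frequency where radiation is possible. In the picture of Friedrich and Wintgen, $N+1$ resonant modes can cancel their radiation into $N$ channels. Zhou, Lu and Lu justified this for $N=1$ in a planar cavity with a thin waveguide opening. We prove a global form of the principle for Maxwell's equations in two and three dimensions. Take any lossless reciprocal cavity with waveguides of any widths, or any periodic slab, and any frequency, with $N$ open channels. Insert $N+1$ resonators, such as dielectric rods or spheres, at arbitrary positions. Tune each by one parameter, along any path that joins two decoupled states and passes an odd number of its own resonances. Then some setting of the parameters gives an exact BIC. No symmetry, weak coupling or nondegeneracy is assumed, and the number $N+1$ is optimal. Any finite set of frequencies can be trapped simultaneously, and in slabs with a twofold symmetry the Bloch vector can be prescribed as well. The BIC is forced by a nonzero Stiefel–Whitney class on the torus of parameters.

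## 1. Introduction

Bound states in the continuum (BICs) are finite-energy solutions of a wave equation at frequencies where waves can also travel to infinity. They occur in quantum mechanics, acoustics and photonics, and the sharp resonances near them are used in lasers and sensors [15]. A BIC must have zero amplitude in every open radiation channel, so it solves an overdetermined problem. The classical existence proofs remove the extra conditions by symmetry [7, 11]. For three-dimensional electromagnetic waveguides, the embedded eigenvalues recently constructed in [6] also come from symmetry or separation of variables.

Friedrich and Wintgen [13] found that interference can replace symmetry: two resonances sharing one channel may combine into a state that does not radiate. Finite-dimensional models predict the same for $N+1$ resonances and $N$ channels [15, 24], and such states were computed in open acoustic cavities in [18]. Yu and Lu gave existence proofs for systems of one-dimensional Schrödinger equations [26, 27]. The work closest to ours is that of Zhou, Lu and Lu [29]. They obtain a Friedrich–Wintgen BIC in a planar cavity with one channel, provided that the waveguide is thin, two cavity eigenvalues cross transversally, and both eigenfunctions couple to the opening. Other constructions use small wall deformations near a threshold [8, 20] or a long branch [9]. Both [8] and [9] raise the question of more channels.

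Much more is known about a BIC that is already given. The number of parameters needed to preserve it is studied in [1, 2, 16], and its local robustness is described by a winding number or a mapping degree [17, 28]. These local results do not say whether a family of structures contains a BIC at all.

In this work, we show that $N+1$ tunable resonators always produce one. The surrounding structure, the frequency and the positions of the resonators are arbitrary. Each resonator has one parameter, which moves it between two states in which it is decoupled from its surroundings. In between, it may be large and strongly coupled. The only spectral hypothesis is a parity condition on each resonator by itself, which can be met by every simply connected planar shape and by spheres. The main result is Theorem 5.2. We also prove that:

- finitely many frequencies can be trapped at once (Theorem 5.3);
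- for a generic structure, $N$ parameters do not suffice (Theorem 5.4);
- in the plane, for almost all positions, one may prescribe either small sizes or large refractive indices for the rods (Theorem 6.1);
- propagating BICs exist at any prescribed frequency and Bloch vector in slabs with a twofold symmetry (Theorem 6.2).

The idea is as follows. Seen from outside, the two ends of a tuning path are the same, so the parameters form a torus. Passing a resonance reverses the sign of the resonator's response, and each circle of the torus therefore carries a Möbius band. In the absence of a BIC, the scattering states would form a vector bundle of rank $N$, and such a bundle cannot carry $N+1$ independent twists. We make this precise with the index bundle of Atiyah and Jänich [5], whose nonorientability was used in bifurcation theory by Fitzpatrick and Pejsachowicz [12].

Section 2 describes the structures and states three conditions. Section 3 shows that the trapping problem is Fredholm of index $-N$. Section 4 reduces it to a system that remains continuous when resonators decouple. Section 5 contains the existence and optimality theorems, Section 6 gives two applications, and Section 7 discusses the scope of the results.

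## 2. Problem formulation and standing conditions

Let $d\in\{2,3\}$. The region $\Omega=\Omega_{\rm in}\cup\Gamma\cup\Omega_{\rm out}$ is a connected open subset of $\mathbb R^d$ or, for a structure with period lattice $\mathbb L$, of $(\mathbb R^{d-1}/\mathbb L)\times\mathbb R$. In the periodic case the Bloch vector is zero until Section 6.2.

The cavity $\Omega_{\rm in}$ is bounded and Lipschitz. The set $\Omega_{\rm out}=\Gamma\times(0,\infty)$ is a finite disjoint union of straight waveguides with axial coordinate $s$. Each component of $\Gamma$ is a bounded Lipschitz domain in $\mathbb R^{d-1}$ or the torus $\mathbb R^{d-1}/\mathbb L$. For $k>0$ we consider

$$
\operatorname{curl}\mu^{-1}\operatorname{curl}E-k^2\varepsilon E=0\ \text{ in }\Omega,\qquad \nu\times E=0\ \text{ on }\partial\Omega. \tag{2.1}
$$

The coefficients $\varepsilon,\mu$ are real, symmetric, measurable, bounded and uniformly positive. We call *air* the largest open set on which they equal the identity, and we assume that it contains everything outside a bounded set. After moving $\Gamma$ outward, the waveguides are straight and filled with air for $s>-1$, and all objects inserted below avoid this part. We call $(\Omega,\varepsilon,\mu)$ the *host*.

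For $d=2$, both $\operatorname{curl}E$ and $\mu$ are scalars. If $\varepsilon$ is also scalar, then $u=\mu^{-1}\operatorname{curl}E$ solves the acoustic problem

$$
\nabla\cdot(\varepsilon^{-1}\nabla u)+k^2\mu u=0,\qquad \partial_\nu u=0 .
$$

The case $\mu=1$, $\varepsilon=n^2$ is the problem of [29].

Let $N=N(k)$ be the total number of waveguide modes with cutoff at most $k^2$ (Section 3.1). A planar waveguide of width $h$ contributes $1+\lfloor kh/\pi\rfloor$. A *BIC at $k$* is a nonzero solution of (2.1) in $H_0(\operatorname{curl},\Omega)$. Its eigenvalue $k^2$ lies in the continuous spectrum when $N\ge1$. Threshold frequencies are allowed.

A *body* is a bounded Lipschitz domain $D\subset\mathbb R^d$ with connected boundary. We consider two kinds of resonators. Each has states $(\rho,\theta)$ and a sequence of *resonant values* $0<\lambda_1\le\lambda_2\le\cdots$ that is independent of the host.

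**Fixed bodies.** Here $\overline D\subset\Omega_{\rm in}$, $\rho\ge0$ and $\theta>0$. For $\rho>0$, the body is filled with the homogeneous material
$$\mu=\rho,\qquad \varepsilon=\theta/\rho .$$
For $\rho=0$, it is a perfect conductor. The resonant values are the nonzero eigenvalues of the form $\|\operatorname{curl}E\|^2_{L^2(D)}$ on $H(\operatorname{curl},D)$.

**Dielectric particles.** Here $\overline D$ lies in the unit ball, and we fix a ball $U=B(z,r)$ whose closure lies in the air in $\Omega_{\rm in}$. The states satisfy $0\le\rho\le r$ and $\theta\ge0$. For $\rho>0$, the set $z+\rho D$ is filled with the nonmagnetic material
$$\mu=1,\qquad \varepsilon=n^2=1+\theta/\rho^2 .$$
For $\rho=0$, there is no particle. Let $\Pi$ be the orthogonal projection of $L^2(D)^d$ onto the space $Z$ of divergence-free fields with zero normal trace. Let $\Phi_0$ be the fundamental solution of $-\Delta$. The resonant values are the reciprocals of the nonzero eigenvalues of the compact nonnegative operator
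$$Tv=\Pi(\Phi_0*\Pi v). \tag{2.2}$$

For $d=2$, the resonant values of both kinds are the Dirichlet eigenvalues of $D$, so $\lambda_1$ is simple. For fixed bodies this follows by setting $u=\operatorname{curl}E$. For particles it follows from $Z=\operatorname{curl}H^1_0(D)$ and $(T\operatorname{curl}\psi,\operatorname{curl}\psi)=\|\psi\|^2$.

For a ball in $\mathbb R^3$, $\lambda_1$ has multiplicity three in both cases. It is the lowest eigenvalue of a spherical cavity in the first case and the magnetic dipole resonance in the second [4, Section 5.1].

We insert $p$ resonators. The $i$th is controlled by a parameter $t_i\in[0,1]$, subject to the following conditions.

- **A.1.** The resonators are of the same kind. The sets $\overline{D_i}$ (for fixed bodies) or $\overline{U_i}$ (for particles) are pairwise disjoint.
- **A.2.** The path $(\rho_i(t_i),\theta_i(t_i))$ is continuous and $\rho_i(0)=\rho_i(1)=0$. Whenever $\rho_i(t_i)=0$, the number $\sigma_i(t_i):=k^2\theta_i(t_i)$ is not a resonant value of $D_i$.
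- **A.3.** The number $m_i(k)$ of resonant values of $D_i$ between $\sigma_i(0)$ and $\sigma_i(1)$, counted with multiplicity, is odd.

For example, take a rod or sphere of any admissible radius. Raise its index from $1$ until $k^2\rho^2(n^2-1)$ lies between the first two distinct resonant values, and then shrink it with this quantity fixed. Preceded by a segment on $\theta=0$, which does not alter the host, this path satisfies A.2 and A.3.

## 3. The mode expansion and the Fredholm index

In this section $(\Omega,\varepsilon,\mu)$ is any structure as above, with or without resonators. All function spaces are real.

### 3.1. Expansion in the waveguides

The Hodge decomposition gives an orthonormal basis $\{e_j\}$ of $L^2(\Gamma)^{d-1}$ with cutoffs $0\le\gamma_1\le\gamma_2\le\cdots\to\infty$.

- The TM modes are $e_j=\gamma_j^{-1/2}\nabla\varphi_j$, where $\varphi_j$ is a normalized Dirichlet eigenfunction of $\Gamma$ with eigenvalue $\gamma_j>0$.
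- The other modes are the divergence-free eigenfields of $\operatorname{curl}\operatorname{curl}$ in $H_0(\operatorname{curl},\Gamma)$. For $d=2$ they are locally constant and $\gamma_j=0$.

We put $N=\#\{j:\gamma_j\le k^2\}$ and call the first $N$ modes *open* and the others *closed*. In the waveguides, a field in $X:=H_0(\operatorname{curl},\Omega)$ has an orthogonal expansion $E=\sum_j a_j(s)e_j+\sum_{\rm TM}b_j(s)\varphi_j\hat s$, and

$$
\|\operatorname{curl}E\|^2=\sum_{\rm TM}\int(a_j'-\sqrt{\gamma_j}\,b_j)^2\,ds+\sum_{\rm other}\int\big((a_j')^2+\gamma_ja_j^2\big)\,ds. \tag{3.1}
$$

This is Parseval's identity for smooth fields, and it extends by density. On a torus there is also a curl-free term $b(s)\hat s$. It vanishes for solutions of (2.1), and we count it among the closed modes.

Put $w_j=a_j'-\sqrt{\gamma_j}\,b_j$ for TM modes and $w_j=a_j$ otherwise. By (3.1), equation (2.1) becomes

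$$
w_j''=(\gamma_j-k^2)w_j, \tag{3.2}
$$

with $k^2a_j=-w_j'$ and $k^2b_j=-\sqrt{\gamma_j}\,w_j$ for TM modes.

### 3.2. The index of the trapping problem

Let
$$\mathfrak a(E,F)=(\mu^{-1}\operatorname{curl}E,\operatorname{curl}F)-k^2(\varepsilon E,F).$$
Let $X_0\subset X$ consist of the fields whose open modes vanish for $s>0$. Fix $\eta\in C_c^\infty(-1,1)$ with $\eta(0)=1$, and define

$$
X_1=X_0\oplus\operatorname{span}\{\eta(s)e_j:j\le N\},\qquad A:X_0\to X_1^*,\quad AE=\mathfrak a(E,\cdot).
$$

Cutting off the open modes is the device behind pseudo-Laplacians [10]. The next lemma is a version of the classical index formula for cylindrical ends [21]. Its proof uses the Maxwell compactness theorem [23, 25]: on a bounded Lipschitz domain, a sequence with $E$, $\operatorname{curl}E$ and $\operatorname{div}\varepsilon E$ bounded in $L^2$, and with $\nu\times E=0$ or $\nu\cdot\varepsilon E=0$ on the boundary, is precompact in $L^2$.

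**Lemma 3.1.** *Let $\mathcal K=\{F\in X_1:\mathfrak a(E,F)=0\text{ for all }E\in X_0\}$.*

1. *Let $f\in L^2$ vanish outside $\Omega_{\rm in}$. A field $E\in X$ satisfies $\mathfrak a(E,\cdot)=(f,\cdot)$ on $X$ if and only if $E\in X_0$ and $AE=f$. In particular, the BICs are the nonzero elements of $\ker A$.*
2. *The operator $A$ is Fredholm of index $-N$. Hence its range is the annihilator of $\mathcal K$, and $\dim\mathcal K=N+\dim\ker A$.*
3. *Each $F\in\mathcal K$ solves the differential equation (2.1) in $\Omega_{\rm in}$. If it vanishes there, then $F=0$.*

*Proof.* Let $X_2$ consist of the fields in $X$ that vanish in $\Omega_{\rm in}$ and contain only open modes. After subtracting $\sum_{j\le N}a_j(0)\eta e_j$ from a field in $X$, its open part in $s>0$ extends by zero to an element of $X_2$. Thus $X=X_1\oplus X_2$ with bounded projections. Moreover $\mathfrak a(X_0,X_2)=0$ and $(f,X_2)=0$. For $j\le N$, equation (3.2) has no nonzero solution in $L^2(0,\infty)$. This proves (1).

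For (2), it suffices to show that the symmetric operator $X_0\to X_0^*$ defined by $\mathfrak a$ is Fredholm. Its index is then zero, and the $N$ additional test fields lower the index by $N$. By Weyl's criterion, we must show that $E_n\to0$ in $X$ whenever $E_n\rightharpoonup0$ in $X_0$ and $\mathfrak a(E_n,\cdot)\to0$ in $X_0^*$.

By the splitting above, $\mathfrak a(E_n,\cdot)\to0$ in $X^*$. Testing with gradients gives $\operatorname{div}\varepsilon E_n\to0$ in $H^{-1}(\Omega)$. Let $\zeta$ be a smooth cutoff that equals $1$ in $\Omega_{\rm in}$ and for $s\le2$, and vanishes for $s\ge3$. On the region truncated at $s=4$, we have $\operatorname{div}(\varepsilon\zeta E_n)\to0$ in $H^{-1}$. Subtracting a gradient that tends to zero and applying the compactness theorem, we obtain $\zeta E_n\to0$ in $L^2$. Since $\mathfrak a(E_n,\zeta^2E_n)\to0$, also $\zeta\operatorname{curl}E_n\to0$ in $L^2$.

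Now let $\zeta_1(s)$ vanish for $s\le1$ and equal $1$ for $s\ge2$. On the full cylinder $\Gamma\times\mathbb R$, the field $\zeta_1E_n$ contains only closed modes. By the preceding paragraph,
$$\mathfrak a(\zeta_1E_n,F)=\mathfrak a(E_n,\zeta_1F)+o(1)\|F\|_{H(\operatorname{curl})}=o(1)\|F\|_{H(\operatorname{curl})}.$$
By (3.1) and the Fourier transform in $s$, the spectrum of $\operatorname{curl}\operatorname{curl}$ on closed modes lies in $\{0\}\cup[\gamma_{N+1},\infty)$. This set does not contain $k^2$. Hence $\zeta_1E_n\to0$ in $X$, which proves (2).

The first assertion of (3) holds because $C_c^\infty(\Omega_{\rm in})^d\subset X_0$. If $F=0$ in $\Omega_{\rm in}$, then $F\in X_0$. Its closed modes solve (3.2) for $s>-1$ and vanish for $s<0$, so they vanish identically. ∎

## 4. Reduction to a system on the torus

The coefficients of (2.1) are singular at the ends of a tuning path. In this section we rewrite the problem so that it remains continuous there. Let $\mathbb T^p$ be the cube $[0,1]^p$ with opposite faces identified.

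**Theorem 4.1.** *Under Conditions A.1 and A.2, there are separable real Hilbert spaces $H=H_0\oplus H_1\oplus\dots\oplus H_p$ and $Y_0$, and a system for $v=(v_0,\dots,v_p)\in H$,*

$$
B(t)v=0,\qquad (I-\sigma_i(t_i)T_i)v_i+C_i(t)v=0\quad(1\le i\le p), \tag{4.1}
$$

*with the following properties.*

1. *$T_i$ is compact and self-adjoint on $H_i$. Its nonzero eigenvalues are the reciprocals of the resonant values of $D_i$.*
2. *$B(t):H\to Y_0$ and $C_i(t):H\to H_i$ are norm continuous on $\mathbb T^p$. Moreover $C_i(t)=0$ when $t_i\in\{0,1\}$, and $B_0:=B(t)|_{H_0}$ is independent of $t$.*
3. *Let $Y=Y_0\oplus H_1\oplus\dots\oplus H_p$. For $0\le\alpha\le1$, let $\mathcal F_\alpha(t):H\to Y$ be the operator in (4.1) with each $C_i$ replaced by $\alpha C_i$. It is Fredholm of index $-N$.*
4. *The structure with parameters $t$ has a BIC at $k$ if and only if (4.1) has a nonzero solution.*

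We prove the theorem for each kind of resonator in turn.

### 4.1. Fixed bodies

Let $\Omega'=\Omega\setminus\bigcup\overline{D_i}$. Denote by $X_0',X_1'$ the spaces of Section 3 for $\Omega'$, and by $\mathfrak a'$ the form integrated over $\Omega'$. Put
$$H_0=X_0',\qquad Y_0=(X_1')^*,\qquad H_i=H(\operatorname{curl},D_i).$$
Choose bounded extension operators $L_i:H_i\to X_0$ with supports in small disjoint neighborhoods of the bodies. Then $X_l=X_l'\oplus\bigoplus_iL_iH_i$ for $l=0,1$.

Write $E=v_0+\sum L_iv_i$. If all $\rho_i>0$, the equation $AE=0$ is equivalent to

$$
\mathfrak a'(E,F)=0\qquad(F\in X_1'), \tag{4.2}
$$
$$
(\operatorname{curl}v_i,\operatorname{curl}F)_{D_i}-\sigma_i(v_i,F)_{D_i}+\rho_i\,\mathfrak a'(E,L_iF)=0\qquad(F\in H_i). \tag{4.3}
$$

We use these equations for $\rho_i=0$ as well. Equation (4.2) defines $B$, which is independent of $t$.

Let $\Pi_0$ be the $L^2(D_i)$ projection onto curl-free fields. By the compactness theorem,
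$$\langle v,F\rangle=(\operatorname{curl}v,\operatorname{curl}F)+(\Pi_0v,\Pi_0F)$$
is an equivalent inner product on $H_i$, and $\langle T_iv,F\rangle=((I-\Pi_0)v,F)$ defines an operator with property (1). The first two terms of (4.3) are represented by $I-\Pi_0-\sigma_i\Pi_0-\sigma_iT_i$. Multiplication by the invertible operator $I-\Pi_0-\sigma_i^{-1}\Pi_0$ turns this into $I-\sigma_iT_i$. The remaining term $C_i$ depends only on $t_i$ and contains the factor $\rho_i$. This proves (2).

For those $i$ with $\alpha\rho_i=0$, the $i$th equation of $\mathcal F_\alpha$ involves only $v_i$ and has index zero. Restrict the other equations to the other unknowns. Up to invertible factors, this gives the operator $A$ of the structure with states $(\alpha\rho_i,\theta_i)$. Thus $\mathcal F_\alpha$ is block triangular, and (3) follows from Lemma 3.1. For $\alpha=1$, Condition A.2 forces $v_i=0$ whenever $\rho_i=0$, and (4) follows. ∎

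### 4.2. Dielectric particles

Here $A$ and $\mathcal K$ refer to the host. Let $U=\bigcup U_i$ and $\ell=\dim\ker A$. Choose a basis $F_1,\dots,F_{N+\ell}$ of $\mathcal K$, and put $WP=((P,F_j))_j$.

We use the real fundamental solutions of $-\Delta-\kappa^2$ given by

$$
\Phi_\kappa(y)=\frac{\cos\kappa|y|}{4\pi|y|}\quad(d=3),\qquad 
\Phi_\kappa(y)=-\frac{J_0(\kappa|y|)\log|y|}{2\pi}+g(\kappa^2|y|^2)\quad(d=2).
$$

Here $g$ is the entire function with $g(0)=0$ supplied by the series for the Bessel function of the second kind. The field $G_\kappa P=(\kappa^2+\nabla\operatorname{div})\Phi_\kappa*P$ satisfies $(\operatorname{curl}\operatorname{curl}-\kappa^2)G_\kappa P=\kappa^2P$.

**Lemma 4.2.** *There is a matrix kernel $R\in C^\infty(\overline U\times\overline U)$ with the following property. Let $P=\sum P_i$ with $P_i\in L^2(U_i)^d$. The host equation with right-hand side $k^2P$ is solvable in $X$ if and only if $WP=0$. Its solutions are then parametrized by $v_0\in\ker A$, and on $U_i$ they are given by*

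$$
E=G_kP_i+\int_UR(\cdot,x')P(x')\,dx'+v_0. \tag{4.4}
$$

*Proof.* The solvability criterion is Lemma 3.1. Choose slightly larger balls $U_i'$ with disjoint closures in the air, and $\chi_i\in C_c^\infty(U_i')$ equal to $1$ near $\overline{U_i}$. The field $\widetilde E=\sum\chi_iG_kP_i$ lies in $X_0$ and satisfies
$$A\widetilde E=k^2P+f,\qquad f=\int_Uf_{x'}P(x')\,dx'.$$
Here $f_{x'}$ is supported in $\bigcup\operatorname{supp}\nabla\chi_i$ and depends smoothly on $x'\in\overline U$. In particular, $Wf=-k^2WP$.

Elements of $\mathcal K$ are analytic in the air in $\Omega_{\rm in}$. By Lemma 3.1(3), the $F_j$ therefore remain independent on $\Omega_{\rm in}\setminus\bigcup U_i'$. Choose $h_j\in L^2$ vanishing outside this set with $(h_j,F_l)=\delta_{jl}$. With $A^{-1}$ a bounded right inverse on the range of $A$, define, column by column,
$$R(\cdot,x')=-A^{-1}\Big(f_{x'}-\sum_j(f_{x'},F_j)h_j\Big).$$
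These fields solve the homogeneous equation in air on a fixed neighborhood of $\overline U$. Interior regularity shows that $R$ is smooth. If $WP=0$, then $Wf=0$, and $\widetilde E+\int RP$ is a solution. ∎

A BIC is a nonzero field of this form for which $P_i=\tau_i\,1_{z_i+\rho_iD_i}E$, where $\tau_i=\theta_i/\rho_i^2$. We rescale this relation using the Helmholtz decomposition, as in the analysis of high-index particles in [4]. We omit the index $i$ where possible.

*The local operators.* On $L^2(D)^d$, write $G_\kappa=-Q+\kappa^2M_\kappa$, where
$$Qv=-\nabla\operatorname{div}\Phi_0*v,\qquad M_\kappa v=\Phi_\kappa*v+\nabla\operatorname{div}\frac{\Phi_\kappa-\Phi_0}{\kappa^2}*v .$$
The series for $\Phi_\kappa$ show that the kernel of $M_\kappa$ is $O(|y|^{-1})$. They also show that $M_\kappa$ is compact and norm continuous in $\kappa$, with $M_\kappa=M_0+O(\kappa^2)$. Fields in $Z$ remain divergence-free when extended by zero, so $\Pi M_0\Pi$ is the operator $T$ of (2.2).

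The operator $Q$ is the compression to $D$ of the orthogonal projection $\widehat Q$ onto gradients in $L^2(\mathbb R^d)^d$. It vanishes on $Z$, and $Q\ge c>0$ on $Z^\perp=\nabla H^1(D)$. Indeed, for $v=\nabla u$ with $u$ of mean zero, choose an extension $\tilde u$ with $\|\nabla\tilde u\|\le C\|v\|$. Then
$$\|v\|^2=(\widehat Qv,\nabla\tilde u)\le C(Qv,v)^{1/2}\|v\|.$$
Consequently, $\Lambda_\tau:=\tau(I+\tau Q)^{-1}$ has norm at most $1/c$ on $Z^\perp$, for all $\tau\ge0$.

*The unknowns.* Put $H_0=\ker A$, $H_i=L^2(D_i)^d$, $Y_0=\mathbb R^{N+\ell}$ and $\Pi^\perp=I-\Pi$. For $\rho>0$, define $v_i$ by
$$P_i(z+\rho y)=\rho^{-d}\big(\rho^{-1}\Pi v_i+\Pi^\perp v_i\big)(y).$$
Constant fields are gradients, so $\Pi$ annihilates them. For $F\in C^2(\overline{U_i})$ we therefore have

$$
(P_i,F)=(v_i,S_\rho F),\qquad S_\rho F:=\Pi\,\frac{F(z+\rho y)-F(z)}{\rho}+\Pi^\perp F(z+\rho y). \tag{4.5}
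$$

The operator $S_\rho:C^2(\overline{U_i})\to H_i$ is compact. It extends norm continuously to $\rho=0$, where the difference quotient becomes $(y\cdot\nabla)F(z)$. We use (4.5) to define all integrals of $P_i$ against smooth fields when $\rho=0$. In particular,
$$Bv:=WP=\Big(\sum_i(v_i,S_{\rho_i}F_j)\Big)_j$$
is continuous in $(\rho_1,\dots,\rho_p)$, and $B_0=0$.

*The equations.* Put $\kappa=k\rho$. We have $\Phi_k(\rho y)=\rho^{2-d}\Phi_\kappa(y)$, with the additional term $-(2\pi)^{-1}J_0(\kappa|y|)\log\rho$ if $d=2$. Hence (4.4) reads
$$E(z+\rho y)=G_\kappa[P_i(z+\rho\,\cdot)](y)+E_i(z+\rho y),\qquad E_i=v_0+\int RP+(\log\rho)\,R_0*P_i .$$
Here $R_0$ is a fixed smooth kernel, equal to zero if $d=3$. By (4.5),
$$\|E_i\|_{C^2(\overline{U_i})}\le C(1+|\log\rho_i|)\|v\|.$$
The components of the relation $P_i=\tau E$ in $Z$ and $Z^\perp$ become

$$
\begin{aligned}
\Pi v_i&=\sigma\,\Pi M_\kappa(\Pi v_i+\rho\Pi^\perp v_i)+\theta\rho^d\,\Pi S_\rho E_i,\\
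\Pi^\perp v_i&=\Lambda_\tau\Pi^\perp\big[k^2\rho M_\kappa(\Pi v_i+\rho\Pi^\perp v_i)+\rho^dS_\rho E_i\big].
\end{aligned} \tag{4.6}
$$

Their sum has the form $(I-\sigma_iT_i)v_i+C_iv=0$. The operator $C_i$ is compact, and $\|C_i\|\le C\rho_i$ for bounded $\theta_i$. We set $C_i=0$ when $\rho_i=0$. Then $C_i$ is a norm continuous function of $(\rho_1,\dots,\rho_p,\theta_i)$. Since each $\rho_j$ vanishes at both ends of its path, properties (1) and (2) hold.

Compactness of $T_i$ and $C_i$ shows that $\mathcal F_\alpha$ has index $\ell-(N+\ell)=-N$, which is (3).

Finally, A.2 forces $v_i=0$ when $\rho_i=0$. By Lemma 4.2, the solutions of (4.1) then correspond to the solutions $E\in X$ of (2.1) with the particles present. If $E=0$, then $P=0$ and $v_0=0$, so $v=0$. This proves (4) and completes the proof of Theorem 4.1. ∎

## 5. Existence of BICs under independent tuning of resonators

### 5.1. A Stiefel–Whitney obstruction

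The mod 2 cohomology ring of $\mathbb T^p$ is $\mathbb Z_2[\xi_1,\dots,\xi_p]/(\xi_1^2,\dots,\xi_p^2)$. We use three standard properties of the total Stiefel–Whitney class $w=1+w_1+w_2+\cdots$ of a real vector bundle [19]:

- it is multiplicative under direct sums and equals $1$ for trivial bundles;
- $w_j=0$ when $j$ exceeds the rank;
- the Möbius line bundle pulled back from the $i$th circle has $w=1+\xi_i$.

Let $\Sigma(k)\subset\mathbb T^p$ be the set of parameters for which there is a BIC at $k$. It is closed by Theorem 4.1, since injective Fredholm operators form an open set.

**Lemma 5.1.** *Under Conditions A.1 and A.2, the class*
$$
\omega(k)=\sum_{I\subset\{1,\dots,p\},\ |I|=N+1}\ \prod_{i\in I}m_i(k)\,\xi_i
$$
*restricts to zero on $\mathbb T^p\setminus\Sigma(k)$.*

*Proof.* Extend $\mathcal F_\alpha$ to $-1\le\alpha\le0$ by taking $C_i=0$ and replacing $B(t)v$ by $B_0v_0+(1+\alpha)B(t)(v-v_0)$. These operators are block triangular with the same diagonal as $\mathcal F_0$, so they are Fredholm of index $-N$. At $\alpha=-1$, the system is diagonal.

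*Reduction to finite dimensions.* Choose a finite-dimensional space $V=V_0\oplus\dots\oplus V_p\subset Y$ such that

$$
\operatorname{Ran}\mathcal F_\alpha(t)+V=Y\qquad\text{for all }(\alpha,t)\in[-1,1]\times[0,1]^p. \tag{5.1}
$$

Here $V_0\subset Y_0$, and $V_i$ is spanned by finitely many members of an orthonormal eigenbasis of $T_i$. Such a choice is possible by compactness: an increasing sequence of these spaces has dense union, each range is closed and of finite codimension, and (5.1) is an open condition on $(\alpha,t)$.

The space $\mathcal E_\alpha(t)=\mathcal F_\alpha(t)^{-1}V$ is the kernel of a continuous family of surjections $H\to Y/V$. It therefore varies continuously and has dimension $\dim V-N$.

On either face $t_i=0$ or $t_i=1$, we have $C_i=0$ and $I-\sigma_iT_i$ is invertible. The $i$th condition defining $\mathcal E_\alpha(t)$ is then simply $v_i\in V_i$. The other conditions agree on the two faces. Hence $\mathcal E$ is a vector bundle over $[-1,1]\times\mathbb T^p$.

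At $\alpha=-1$, condition (5.1) says that $I-\sigma_i(t_i)T_i$ is surjective, and hence invertible, on $V_i^\perp$ for every $t_i$. Thus
$$\mathcal E_{-1}(t)=B_0^{-1}V_0\oplus V_1\oplus\dots\oplus V_p$$
is independent of $t$. By homotopy invariance, $\mathcal E_1$ is a trivial bundle.

*The target bundle.* Form a bundle $\mathcal V$ over $\mathbb T^p$ from $[0,1]^p\times V$. Glue the face $t_i=0$ to the face $t_i=1$ by
$$g_i=(I-\sigma_i(1)T_i)(I-\sigma_i(0)T_i)^{-1}$$
on $V_i$, and by the identity on the other summands. Then $\mathcal F_1$ defines a bundle map $\mathcal E_1\to\mathcal V$.

On an eigenvector with resonant value $\lambda$, the map $g_i$ is multiplication by $(\lambda-\sigma_i(1))/(\lambda-\sigma_i(0))$. This is negative for exactly $m_i$ basis vectors. All of them belong to $V_i$, by the invertibility on $V_i^\perp$. Hence $\mathcal V$ is the sum of a trivial bundle and $m_i$ Möbius bundles for each $i$, and

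$$
w(\mathcal V)=\prod_i(1+\xi_i)^{m_i}=\prod_i(1+m_i\xi_i).
$$

In particular, $w_{N+1}(\mathcal V)=\omega(k)$.

Outside $\Sigma(k)$, the map $\mathcal E_1\to\mathcal V$ is injective. There $\mathcal V$ is the sum of a trivial bundle and a bundle of rank $N$, so $w_{N+1}(\mathcal V)$ restricts to zero. ∎

### 5.2. Existence of Friedrich–Wintgen BICs

**Theorem 5.2.** *Let the host and $k>0$ be arbitrary. Insert $p\ge N(k)+1$ resonators satisfying Conditions A.1–A.3. Then there is $t\in[0,1]^p$ for which the structure has a BIC at $k$.*

*Proof.* All $m_i$ are odd, so $\omega(k)$ contains the monomial $\xi_1\cdots\xi_{N+1}$ and is nonzero. By Lemma 5.1, $\Sigma(k)$ is not empty. ∎

In particular, given any $N+1$ points in the air, there are dielectric disks or spheres centered at these points, some possibly absent, that trap the frequency $k$. Likewise, any $N+1$ disjoint bodies in a planar cavity, of any shapes and sizes, trap $k$ when made of suitable homogeneous materials, perfect conductors included. No region is ever sealed off, because the complement of the bodies is connected.

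For example, the cavity in [29, Section 6.1] contains six disks and has an opening of width $2\pi/9$. Regarded as fixed bodies, any two of the disks can trap any given $k<9/2$. All six can trap any given $k<45/2$, with up to five open channels.

**Theorem 5.3.** *Let $0<k_1<\dots<k_L$, and insert $p=\sum_l(N(k_l)+1)$ resonators satisfying A.1. Suppose that each has a resonant value of odd multiplicity, as is true for $d=2$ and for balls. Then there are states of the resonators for which the structure has a BIC at every $k_l$.*

*Proof.* Divide the resonators into groups $I_l$ of size $N(k_l)+1$. For $i\in I_l$, let $\lambda_*$ be the smallest resonant value of $D_i$ with odd multiplicity. Take $\theta_i(0)>0$ small and $\theta_i(1)$ slightly larger than $\lambda_*/k_l^2$. Join the two end states by any path with $\rho_i>0$ in its interior. Then A.2 holds at all $L$ frequencies, $m_i(k_l)$ is odd, and $m_i(k_j)$ is even for $j<l$.

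Thus $\omega(k_l)$ equals $\prod_{i\in I_l}\xi_i$ plus monomials containing a variable from an earlier group. Since $\xi_i^2=0$, induction gives
$$\omega(k_1)\cdots\omega(k_L)=\xi_1\cdots\xi_p\ne0.$$
If the sets $\Sigma(k_l)$ had no common point, their complements would form an open cover of $\mathbb T^p$. By Lemma 5.1, each factor would lift to cohomology relative to one member of this cover. The cup product would then vanish, a contradiction. ∎

### 5.3. Optimality of the number of parameters

We now show that the local codimension count of [1, 2] is also a global obstruction. Fix a ball $\Omega_B$ whose closure lies in the air in $\Omega_{\rm in}$ and avoids the resonators. Let $\mathcal Q$ be the open unit ball in the space of $C^2$ symmetric matrix fields vanishing outside $\Omega_B$. For $q\in\mathcal Q$, replace $\varepsilon$ by $\varepsilon+q$. Call a resonator *active* if $\rho\theta>0$.

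We use two known results.

- *Unique continuation.* A solution of (2.1) on a connected open set that vanishes on an open subset vanishes identically. This holds for locally Lipschitz coefficients if $d=3$ [22], and for bounded measurable coefficients if $d=2$ [3].
- *Transversality* [14, Chapter 5]. Let $\mathcal G(u,q)$ be a $C^1$ map between separable Banach manifolds, with $0$ as a regular value. If $\partial_u\mathcal G$ is Fredholm of negative index, then $\mathcal G(\cdot,q)$ has no zeros for a residual set of $q$.

**Theorem 5.4.** *Suppose that the host has locally Lipschitz coefficients and that A.1 holds.*

1. *Let $k$ and the states of any number of active resonators be $C^1$ functions of $\delta$ in an open subset of $\mathbb R^m$. Suppose that $N(k)=N$ is constant and $m\le N$. For a residual set of $q\in\mathcal Q$, no $\delta$ gives a BIC at $k(\delta)$.*
2. *Fix $k$ and piecewise $C^1$ tuning paths. For a residual set of $q\in\mathcal Q$, at least $N+1$ resonators are active at every point of $\Sigma(k)$. In particular, Theorem 5.2 is false with $N$ resonators.*

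*Proof.* For (1), it suffices to work locally in $\delta$. For particles, pull back (2.1) by diffeomorphisms that are supported in the balls $U_i'$ and equal dilations near the particles. The interfaces are then fixed. For both kinds of resonators, we obtain a $C^1$ family $A(\delta,q):X_0\to X_1^*$ of index $-N$.

Put $\mathcal G(\delta,E,q)=A(\delta,q)E$ for $\|E\|_X=1$. Its derivative in $(\delta,E)$ has index $m-1-N<0$. At a zero of $\mathcal G$, the range of the full derivative contains $\operatorname{Ran}A$ and is therefore closed. Any $F$ annihilating it belongs to $\mathcal K$ and satisfies $(\dot qE,F)=0$ for all variations $\dot q$. Hence
$$E\otimes F+F\otimes E=0\quad\text{in }\Omega_B .$$
Both fields are continuous in $\Omega_B$ by elliptic regularity, and at each point one of them is zero. One of them therefore vanishes on an open set.

By unique continuation, that field vanishes in the connected complement of the resonators in $\Omega_{\rm in}$. Inside each resonator it extends by zero to a compactly supported solution of an equation with constant coefficients, so it vanishes there too. Both fields belong to $\mathcal K$ and $E\ne0$, so Lemma 3.1(3) gives $F=0$. Thus $0$ is a regular value, and (1) follows.

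For (2), regard inactive resonators as part of the host. The structures with at most $N$ active resonators then form finitely many families of the type in (1). ∎

## 6. Applications

### 6.1. Rods of prescribed size or prescribed material

The paths in Theorem 5.2 change both the size and the index of a particle. For thin rods in general position, either one can be prescribed.

**Theorem 6.1.** *Let $d=2$, and suppose that the host has no BIC at $k$. Fix shapes $D_1,\dots,D_{N+1}$ and numbers $\theta_i^+$ with $\lambda_1(D_i)<k^2\theta_i^+<\lambda_2(D_i)$. For almost every choice of centers $z_1,\dots,z_{N+1}$ in the air, there is $\rho_*>0$ such that the following hold.*

1. *For any sizes $\rho_i\in(0,\rho_*]$, there are indices $n_i>1$ giving a BIC at $k$.*
2. *For any indices with $n_i^2\ge1+\theta_i^+/\rho_*^2$, there are sizes $\rho_i\in(0,\rho_*]$ giving a BIC at $k$. In particular, all rods may be made of one material.*
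3. *No $N$ of the rods, with $\rho_i\le\rho_*$ and $\theta_i\le\theta_i^+$, give a BIC at $k$.*

*Proof.* The functions $u_j=\mu^{-1}\operatorname{curl}F_j$, $1\le j\le N$, are analytic in the air in $\Omega_{\rm in}$. By unique continuation and Lemma 3.1(3), they are linearly independent on every open subset. Expanding along a row and using induction, we see that $\det(u_j(z_i))_{i,j\le N}$ does not vanish identically on any product of open sets. Hence, for almost all centers, any $N$ of the $N+1$ vectors $\mathbf u_i=(u_j(z_i))_j$ are independent.

The system of Section 4.2 is defined and norm continuous for all states, including those excluded by A.2. Let $\Theta=\prod[0,\theta_i^+]$. If all $\rho_i=0$ and $\theta\in\Theta$, its solutions have the form $v_i=c_i\operatorname{curl}\psi_i$. Here $\psi_i>0$ is the first Dirichlet eigenfunction of $D_i$, and $c_i=0$ unless $k^2\theta_i=\lambda_1(D_i)$. By (4.5), the equation $Bv=0$ reads
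$$\sum_ic_i\Big(\int_{D_i}\psi_i\Big)\mathbf u_i=0 .$$
If $\theta\in\partial\Theta$, some $c_i$ vanishes, and hence all do. Injectivity of Fredholm operators is an open condition and $\partial\Theta$ is compact. So there is $\rho_*>0$ such that no BIC has $\theta\in\partial\Theta$ and all $\rho_i\le\rho_*$. An omitted rod has $\theta_i=0$, which proves (3).

For (1), apply Theorem 5.2 to the polygonal paths through $(0,0)$, $(\rho_i,0)$, $(\rho_i,\theta_i^+)$ and $(0,\theta_i^+)$. For (2), follow the parabola $\theta=(n_i^2-1)\rho^2$ from the origin up to $\theta_i^+$, and then let $\rho$ decrease to zero. In both cases the resulting BIC has $0<\theta_i<\theta_i^+$ for all $i$. It therefore has the prescribed sizes or indices. ∎

### 6.2. Propagating BICs in periodic slabs

Consider a periodic slab with air on both sides, and fields that are quasi-periodic with a real Bloch vector $\beta$. With $\mathbb L^*$ the reciprocal lattice, the number of open channels is
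$$N(k,\beta)=2(d-1)\,\#\{\mathbf g\in\mathbb L^*:|\beta+\mathbf g|\le k\}.$$
Let $\mathcal R(x',x_d)=(-x',x_d)$. This is a reflection for $d=2$ and a half turn for $d=3$. It sends $\beta$ to $-\beta$, so for general $\beta$ it provides no symmetry protection.

**Theorem 6.2.** *Let $k$ and $\beta$ be arbitrary. Suppose that the host and each resonator are invariant under $\mathcal R$; for instance, the resonators may be spheres centered on the axis $x'=0$. Under Conditions A.1–A.3 with $p\ge N(k,\beta)+1$ resonators per cell, some $t\in[0,1]^p$ gives a BIC with frequency $k$ and Bloch vector $\beta$.*

*Proof.* Sections 3 and 4 apply to complex quasi-periodic fields, with Hermitian forms and with the Fourier modes as the $e_j$. Fields supported in a ball are extended quasi-periodically. The map
$$(\mathcal CE)(x)=\mathcal R\,\overline{E(\mathcal Rx)}$$
is an antilinear isometric involution. It preserves $\beta$ and the span of the open modes, and $\mathfrak a(\mathcal CE,\mathcal CF)=\overline{\mathfrak a(E,F)}$. It acts on each $H_i$ by the same formula.

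Choose the $F_j$ fixed by $\mathcal C$ and the $\chi_i$ radial. Replace $L_i$, $h_j$ and $A^{-1}$ by their averages with their $\mathcal C$-conjugates. Then all operators in (4.1) commute with the induced involutions, and we restrict them to the real subspaces of fixed vectors. The fixed part of an invariant complex space of dimension $j$ has real dimension $j$. The index and the multiplicities $m_i$ are therefore unchanged, and the proofs of Lemma 5.1 and Theorem 5.2 apply. ∎

## 7. Discussion and conclusion

Theorems 5.2 and 5.4 turn the Friedrich–Wintgen count into an existence theorem. At a prescribed frequency with $N$ open channels, $N+1$ odd tuning paths suffice in every host, while $N$ parameters fail in a generic one. For $N=1$, the relation $\xi_1\xi_2\ne0$ says that the two generating circles of a torus intersect. It is a global counterpart of the intersection of two curves in [29]. Our theorem does not contain that result, in which both modes belong to the cavity and the frequency is one of the two parameters.

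The argument has limits. It does not locate the BIC, and in exceptional hosts some resonators may be inactive at the point it finds. In three dimensions, it needs a resonant value of odd multiplicity, which we have not shown to exist for every shape. It also needs a real structure, so it does not cover general Bloch vectors in slabs without symmetry. Finally, the contrast becomes unbounded as a path approaches a decoupled state with $\theta>0$, although every active resonator in the resulting structure has finite, positive material constants. We do not know whether $N+1$ nonmagnetic bodies of arbitrary fixed size can always trap a given frequency by a change of their refractive indices alone.

## References

1. A. Abdrabou, L. Yuan, W. Lu, and Y. Y. Lu, *Parametric dependence of bound states in the continuum: A general theory*, Phys. Rev. A, 107 (2023), 033511.
2. S. Agmon, I. Herbst, and S. Maad Sasane, *Persistence of embedded eigenvalues*, J. Funct. Anal., 261 (2011), pp. 451–477.
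3. G. Alessandrini, *Strong unique continuation for general elliptic equations in 2D*, J. Math. Anal. Appl., 386 (2012), pp. 669–676.
4. H. Ammari, B. Li, and J. Zou, *Mathematical analysis of electromagnetic scattering by dielectric nanoparticles with high refractive indices*, Trans. Amer. Math. Soc., 376 (2023); arXiv:2003.10223.
5. M. F. Atiyah, *K-Theory*, Benjamin, 1967, Appendix.
6. A.-S. Bonnet-Ben Dhia, L. Chesnel, and S. Fliss, *Trapped modes in electromagnetic waveguides*, arXiv:2512.17763.
7. A.-S. Bonnet-Bendhia and F. Starling, *Guided waves by electromagnetic gratings and non-uniqueness examples for the diffraction problem*, Math. Methods Appl. Sci., 17 (1994), pp. 305–338.
8. G. Cardone, T. Durante, and S. A. Nazarov, *Embedded eigenvalues of the Neumann problem in a strip with a box-shaped perturbation*, J. Math. Pures Appl., 112 (2018), pp. 1–40.
9. L. Chesnel and V. Pagneux, *From zero transmission to trapped modes in waveguides*, J. Phys. A, 52 (2019), 165304.
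10. Y. Colin de Verdière, *Pseudo-laplaciens II*, Ann. Inst. Fourier, 33 (1983), pp. 87–113.
11. D. V. Evans, M. Levitin, and D. Vassiliev, *Existence theorems for trapped modes*, J. Fluid Mech., 261 (1994), pp. 21–31.
12. P. M. Fitzpatrick and J. Pejsachowicz, *Nonorientability of the index bundle and several-parameter bifurcation*, J. Funct. Anal., 98 (1991), pp. 42–58.
13. H. Friedrich and D. Wintgen, *Interfering resonances and bound states in the continuum*, Phys. Rev. A, 32 (1985), pp. 3231–3242.
14. D. Henry, *Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations*, Cambridge University Press, 2005.
15. C. W. Hsu, B. Zhen, A. D. Stone, J. D. Joannopoulos, and M. Soljačić, *Bound states in the continuum*, Nat. Rev. Mater., 1 (2016), 16048.
16. A. Krasnok, *A periodic table of waves trapped in open structures*, arXiv:2612.15878.
17. Y. Y. Lu and J. Zhou, *Local robustness of bound states in the continuum through scattering-matrix eigenvector continuation*, arXiv:2603.08489.
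18. A. A. Lyapina, D. N. Maksimov, A. S. Pilipchuk, and A. F. Sadreev, *Bound states in the continuum in open acoustic resonators*, J. Fluid Mech., 780 (2015), pp. 370–387.
19. J. W. Milnor and J. D. Stasheff, *Characteristic Classes*, Princeton University Press, 1974.
20. S. A. Nazarov, *Enforced stability of a simple eigenvalue in the continuous spectrum of a waveguide*, Funct. Anal. Appl., 47 (2013), pp. 195–209.
21. S. A. Nazarov and B. A. Plamenevsky, *Elliptic Problems in Domains with Piecewise Smooth Boundaries*, de Gruyter, 1994.
22. T. Nguyen and J.-N. Wang, *Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media*, Proc. Amer. Math. Soc., 140 (2012), pp. 595–605.
23. R. Picard, *An elementary proof for a compact imbedding result in generalized electromagnetic theory*, Math. Z., 187 (1984), pp. 151–164.
24. F. Remacle, M. Munster, V. B. Pavlov-Verevkin, and M. Desouter-Lecomte, *Trapping in competitive decay of degenerate states*, Phys. Lett. A, 145 (1990), pp. 265–268.
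25. C. Weber, *A local compactness theorem for Maxwell's equations*, Math. Methods Appl. Sci., 2 (1980), pp. 12–25.
26. X. Yu and Y. Y. Lu, *Existence of Friedrich–Wintgen bound states in the continuum: System of Schrödinger equations*, 2025.
27. X. Yu and Y. Y. Lu, *Existence of single-resonance parametric bound states in the continuum: System of Schrödinger equations*, arXiv:2611.33784.
28. B. Zhen, C. W. Hsu, L. Lu, A. D. Stone, and M. Soljačić, *Topological nature of optical bound states in the continuum*, Phys. Rev. Lett., 113 (2014), 257401.
29. J. Zhou, W. Lu, and Y. Y. Lu, *Existence of Friedrich–Wintgen bound states in the continuum: Cavity with a thin waveguide opening*, arXiv:2505.12297.
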